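\documentclass[a4paper,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal Approximation Ratios and Near-Optimal Coresets for $(k,\ell)$-Median under Dynamic Time Warping}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximation Ratios and Coresets under Dynamic Time Warping}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}[1]{\mathbb{X}^d_{#1}}
\newcommand{\dtw}{\operatorname{dtw}_p}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\Sens}{\mathfrak{S}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\E}{E}
\newcommand{\optF}{\mathrm{opt}_{\mathrm F}}

\begin{document}
\nolinenumbers
\hideLIPIcs
\maketitle

\begin{abstract}
We study $k$-median clustering of $n$ curves of complexity $m$ in $\RR^d$, with centers of complexity $\ell\le m$, under the $p$-dynamic time warping (DTW) distance. Conradi, Kolbe, Psarros and Rohde gave an $O((m\ell)^{1/p})$-approximation and $\eps$-coresets of size $\widetilde O(\eps^{-2}k^2d\ell(m\ell)^{2/p}\log n)$. We improve both results and prove matching lower bounds. We obtain an $O(m^{1/p})$-approximation in time linear in $n$ and near-linear in $m$, and show that this ratio is optimal up to an absolute constant for all $3\le\ell\le m/2$, unless $\mathrm P=\mathrm{NP}$. We construct coresets of size $\widetilde O(\eps^{-2}k^2\ell m^{1/p})$, independent of $n$ and $d$. For fixed $p$ and at least polylogarithmic $\ell$, this size is optimal in all parameters simultaneously, up to logarithmic factors. The lower bound holds on the real line and for coresets made of arbitrary curves. In particular, DTW forces a quadratic dependence on $k$, unlike the Fr\'echet distance. For constant $\ell$ we give coresets whose size is only polylogarithmic in $m$.
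\end{abstract}

\section{Introduction}

Large collections of time series are commonly summarized by clustering them, and dynamic time warping (DTW) is a standard way of comparing their members. In the $(k,\ell)$-median problem one looks for $k$ center curves, each with at most $\ell$ vertices, that minimize the total distance from the input curves to their nearest centers. Two basic questions about such a problem are how well it can be approximated in polynomial time, and how far the input can be compressed. The second is made precise by $\eps$-coresets, which are small weighted sets that reproduce the cost of every solution within a factor $1\pm\eps$.

DTW violates the triangle inequality, and the known answers to both questions lose factors polynomial in the complexity $m$ of the input curves. In this paper we determine how much of this loss is inherent.

\subparagraph{Related Work}
The closest work is that of Conradi, Kolbe, Psarros and Rohde~\cite{CKPR}. Their main algorithm has ratio $(32+\eps)(4m\ell)^{1/p}$ under $p$-DTW and runs in time
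\[\widetilde O\big(n(m^3d+k^2+k\ell^2d)+\eps^{-6}d^3\ell^3k^7(m^6\ell^{12})^{1/p}\big).\]
They also construct $\eps$-coresets of size $\widetilde O(\eps^{-2}k^2d\ell(m\ell)^{2/p}\log n)$ by sensitivity sampling~\cite{FL,LS}. Here $\widetilde O$ suppresses polylogarithmic factors. We know of no later improvement of either bound for DTW. Ebbens, Lu and Munteanu~\cite{ELM} recently pointed to the linear dependence on $d$ as a shortcoming of coresets for curves.

More is known for the Fr\'echet distance, which satisfies the triangle inequality. It admits coresets of size $\widetilde O(\eps^{-2}kd\ell\log m)$~\cite{CDRSS} and of size $\widetilde O(\eps^{-3}k\ell^2\log^2m)$~\cite{MRSS}. For the discrete version with $d=1$ the dependence on $m$ can be removed~\cite{DHPSY}. For DTW, Krivo\v sija, Munteanu, Nusser and Schwiegelshohn~\cite{KMNS} obtained dimension-free learning rates.

\subparagraph{Complexity of Series Clustering}
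Computing an average curve under DTW exactly is NP-hard~\cite{BDS,BFN}. Buchin, Driemel, van Greevenbroek, Psarros and Rohde~\cite{BDGPR} give a $(1+\eps)$-approximation for $k=1$ in time exponential in $d\ell$, and an $O((m\ell)^{1/p})$-approximation in time exponential in $k$. Hardness of approximation is left open in both~\cite{BDS} and~\cite{BDGPR}.

\subparagraph{Results}
We give an $O(m^{1/p})$-approximation with running time $\widetilde O(nd(m+k\ell^2)+k^7\ell^2d)$ (\Cref{thm:approx}). This improvement is simple: the discrete Fr\'echet distance takes the place of the metric closure used in~\cite{CKPR}. We then show that nothing better is possible, as a ratio of $\zeta m^{1/p}$ is NP-hard for an absolute constant $\zeta>0$ and all $3\le\ell\le m/2$ (\Cref{thm:hard}). When $\ell$ is part of the input, the ratio $m^{1/p-\delta}$ is NP-hard already for $k=d=1$ (\Cref{thm:hardone}).

Next, we construct $\eps$-coresets of size
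\[O\big(\eps^{-2}k^2\ell\, m^{1/p}\log^4(km/\eps)\big),\]
and show that the factor $m^{1/p}$ may be replaced by $O(\log m)^\ell$ (\Cref{thm:coreset}). Our main result is a lower bound of
\[\eps^{-2}k^2\ell\, m^{1/p}\big/\log^{O(p)}(km/\eps)\]
for all $k,d\ge1$, $\eps\le 1/300$ and $\log^{O(p)}(km/\eps)\le\ell\le m$ (\Cref{thm:lower}). It does not assume that the coreset is a subset of the input. Some lower bound on $\ell$ is necessary, because $O(\log m)^\ell=m^{o(1)}$ when $\ell=o(\log m/\log\log m)$.

\section{Preliminaries}

A \emph{curve} $\sigma$ is a non-empty finite sequence of points of $\RR^d$, its \emph{vertices}. Their number $|\sigma|$ is its \emph{complexity}, and $\X m$ is the set of curves of complexity at most $m$. We write concatenation as a product, so $v^M$ consists of $M$ copies of $v$, and we write $X\preceq Y$ if $X$ is a subsequence of $Y$. Throughout, $1\le\ell\le m$, $m\ge2$, $p\in[1,\infty)$, $\eps\in(0,1)$, and
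\[\kappa=(m+\ell)^{1/p},\qquad \Lambda=\log_2(km/\eps).\]
Implied constants are absolute. Running times refer to the real RAM.

\begin{definition}[$p$-DTW and discrete Fr\'echet distance]
A \emph{traversal} of curves $\sigma$ and $\tau$ is a sequence of index pairs from $(1,1)$ to $(|\sigma|,|\tau|)$ with steps in $\{(1,0),(0,1),(1,1)\}$. Its \emph{cost} is $(\sum_{(i,j)}\|\sigma_i-\tau_j\|^p)^{1/p}$, where the sum is over its pairs and the norm is Euclidean. The minimum cost of a traversal is $\dtw(\sigma,\tau)$. The minimum over all traversals of $\max_{(i,j)}\|\sigma_i-\tau_j\|$ is $\dF(\sigma,\tau)$.
\end{definition}

\begin{definition}[$(k,\ell)$-median and $\eps$-coreset]
Let $T\subset\X m$ be a set of $n$ curves. For finite $C\subset\X\ell$ let $f_\tau(C)=\min_{c\in C}\dtw(\tau,c)$ and $\cost(T,C)=\sum_{\tau\in T}f_\tau(C)$. A \emph{solution} is a set $C\subset\X\ell$ of size $k$, and the $(k,\ell)$-median problem asks for one of minimum cost. A finite multiset $S\subset\X m$ with positive weights $w$ is an \emph{$\eps$-coreset} of $T$ if every solution $C$ satisfies
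\[\Big|\sum_{\sigma\in S}w(\sigma)f_\sigma(C)-\cost(T,C)\Big|\le\eps\cost(T,C).\]
\end{definition}

The coreset guarantee extends to $1\le|C|\le k$, since $C$ can be padded with distant points. The function $\dF$ satisfies the triangle inequality. We write $\optF$ for the infimum of $\sum_{\tau\in T}\dF(\tau,C)$ over all solutions, where $\dF(\tau,C)=\min_{c\in C}\dF(\tau,c)$. Comparing the $\ell_p$-norm with the maximum norm gives the following.

\begin{observation}\label{obs:sandwich}
For $\tau\in\X m$ and $c\in\X\ell$ we have $\dF(\tau,c)\le\dtw(\tau,c)\le\kappa\,\dF(\tau,c)$.
\end{observation}

An \emph{expansion} of a curve replaces each vertex by a non-empty \emph{run} of copies. A vertex is \emph{repeated} if its run has more than one copy. A \emph{chain} is a sequence of index pairs that is non-decreasing in both coordinates.

\begin{lemma}\label{lem:exp}
Let $\sigma$ and $\tau$ be expansions of $\sigma'$ and $\tau'$.
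\begin{enumerate}[(a)]
\item $\dtw(\sigma',\tau')\le\dtw(\sigma,\tau)$.
\item If a traversal of $\sigma'$ and $\tau'$ pairs each repeated vertex with at least one equal vertex, then $\dtw(\sigma,\tau)$ is at most the cost of this traversal.
\item If a chain of pairs of equal vertices of $\sigma'$ and $\tau'$ covers all repeated vertices, then $\dtw(\sigma,\tau)$ is at most $|\sigma'|+|\tau'|$ times the diameter of the set of all vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), map each copy to its original and drop duplicate pairs. For (b), pass through the additional copies of a vertex while the other curve rests at an equal vertex. For (c), extend the chain to a traversal and apply (b).
\end{proof}

\section{Covering numbers of DTW}

In this section we discretize the cost vectors that solutions induce on a sample. This replaces the VC dimension bound of~\cite{CKPR}, and it shares with that bound the idea of rounding the distances between vertices. As in~\cite{CLSS,KMNS,MRSS}, the dimension is removed by a terminal embedding, which is needed only in the analysis.

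\begin{theorem}[\cite{NN}]\label{thm:terminal}
For every finite $\mathcal P\subset\RR^d$ and $\gamma\in(0,1)$ there is a map $\phi:\RR^d\to\RR^t$ with $t=O(\gamma^{-2}\log(2|\mathcal P|))$ such that $\|x-z\|\le\|\phi(x)-\phi(z)\|\le(1+\gamma)\|x-z\|$ for all $x\in\mathcal P$ and $z\in\RR^d$.
\end{theorem}

\begin{lemma}\label{lem:net}
Let $\tau_1,\dots,\tau_N\in\X m$ and $s_1,\dots,s_N>0$. Let $\mathcal G$ consist of those vectors $\big(f_{\tau_i}(C)/(s_i\Delta)\big)_{i\in[N]}$, for solutions $C$ and $\Delta>0$, that lie in $[0,1]^N$. For each $\gamma\in[1/(2N),1/2]$ there is a set $\mathcal N_\gamma\subset\RR^N$ with $\ln|\mathcal N_\gamma|=O(k\ell\gamma^{-2}\log^2(Nm))$ such that every $g\in\mathcal G$ has a $v\in\mathcal N_\gamma$ with
\[g_i\le v_i\le(1+3\gamma)g_i+\gamma/N\qquad\text{for all }i\in[N].\]
\end{lemma}
\begin{proof}
Apply \Cref{thm:terminal} to the vertices of $\tau_1,\dots,\tau_N$. Let $\eta=\gamma/(2mN)$, and let $\Gamma$ be the set of numbers $\eta(1+\gamma)^j\le4$ with integer $j\ge0$. Then $|\Gamma|=(Nm)^{O(1)}$.

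Fix $C$ and $\Delta$ giving a vector $g\in\mathcal G$. For a vertex $x$ of $\tau_i$ and a vertex $z$ of a center, let $e=\|x-z\|/(s_i\Delta)$. Let $\tilde e$ be the least $\theta\in\Gamma$ with
\begin{equation}\label{eq:half}
\|\phi(x)-\phi(z)\|^2\le\theta^2s_i^2\Delta^2,
\end{equation}
or $\infty$ if there is none. Then $\tilde e\ge e$, and $\tilde e\le(1+\gamma)^2e+\eta$ whenever $e\le1$. Define $v_i$ as the minimum, over all centers and traversals, of the $\ell_p$-norm of the values $\tilde e$ along the traversal. Clearly $v_i\ge g_i$. A traversal attaining $g_i\le1$ has at most $2m$ pairs, all with $e\le1$. Minkowski's inequality thus gives $v_i\le(1+\gamma)^2g_i+2m\eta$, which implies the stated bound.

It remains to count the vectors $v$. For fixed $i$, $x$ and $\theta$, condition~\eqref{eq:half} says that the point $(\phi(z),\|\phi(z)\|^2,\Delta^2)\in\RR^{t+2}$ lies in a fixed closed halfspace. There are at most $Nm|\Gamma|$ such halfspaces, and hence at most $(Nm|\Gamma|+1)^{t+2}$ membership patterns. The vector $v$ is determined by the complexities of the $k$ centers and the patterns of their vertices. So there are at most $\ell^k(Nm|\Gamma|+1)^{(t+2)k\ell}$ vectors.
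\end{proof}

\section{Sensitivity bounds and sampling for DTW}

Positive numbers $(s_\tau)_{\tau\in T}$ are \emph{sensitivity bounds} if $f_\tau(C)\le s_\tau\cost(T,C)$ for all $\tau\in T$ and all solutions $C$. Their \emph{total} $\Sens=\sum_\tau s_\tau$ is at least $1$. Our first bound applies the usual metric argument~\cite{LS,VX} to $\dF$ and passes to DTW only at the end, so that the factor $\kappa$ is paid once.

\begin{lemma}\label{lem:sensF}
Suppose that $T$ is partitioned into at most $k$ clusters $V$ with curves $c_V$. Suppose also that we know numbers $r_\tau\ge\dF(\tau,c_V)$, for $\tau\in V$, with $\sum_\tau r_\tau\le\alpha\,\optF$. Then sensitivity bounds of total at most $\kappa(k+2\alpha)$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
For $\tau\in V$ let $u_\tau=r_\tau+|V|^{-1}\sum_{\sigma\in V}r_\sigma$. By \Cref{obs:sandwich}, $u:=\sum_\tau u_\tau\le2\alpha\cost(T,C)$ for every solution $C$. Averaging $\dF(\tau,C)\le r_\tau+r_\sigma+\dF(\sigma,C)$ over $\sigma\in V$ gives
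\[f_\tau(C)\le\kappa\,\dF(\tau,C)\le\kappa\Big(u_\tau+\frac{\cost(T,C)}{|V|}\Big).\]
We can therefore take $s_\tau=\kappa(2\alpha u_\tau/u+1/|V|)$, reading $0/0$ as $0$.
\end{proof}

For short centers there is a much smaller bound.

\begin{lemma}\label{lem:sensshort}
Sensitivity bounds of total $k\cdot O(\log m)^\ell$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For curves of equal complexity let $\|\sigma-\sigma'\|_p=(\sum_i\|\sigma_i-\sigma'_i\|^p)^{1/p}$. A traversal with a center uses each vertex of $\sigma$ at most $\ell$ times, so
\begin{equation}\label{eq:lip}
|f_\sigma(C)-f_{\sigma'}(C)|\le\ell\,\|\sigma-\sigma'\|_p .
\end{equation}
For each $\tau\in T$ one can compute in polynomial time a curve of $\X\ell$ whose $p$-DTW distance to $\tau$ is at most twice the least possible~\cite{BDGPR,CKPR}. Replace each vertex of $\tau$ by its first partner in an optimal traversal with that curve. The result $\tau^\circ$ has at most $\ell$ runs, and $e_\tau:=\|\tau-\tau^\circ\|_p\le2f_\tau(C)$ for every solution $C$.

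Round the run lengths of $\tau^\circ$ up to powers of two to obtain $\bar\tau$. Call the list of rounded lengths the \emph{type} of $\tau$. There are at most $(\log_2m+3)^\ell$ types. The rounding duplicates each vertex of $\tau^\circ$ at most once, and a duplicate can be paired with the last partner of its original. Together with \Cref{lem:exp}(a) this shows $f_{\tau^\circ}\le f_{\bar\tau}\le2f_{\tau^\circ}$. By~\eqref{eq:lip},
\begin{equation}\label{eq:bar}
f_\tau(C)\le f_{\bar\tau}(C)+\ell e_\tau\qquad\text{and}\qquad f_{\bar\tau}(C)\le6\ell f_\tau(C).
\end{equation}

Fix a type and a solution $C$. In a traversal attaining $f_{\bar\tau}(C)$, choose for each run of $\bar\tau$ the closest center vertex paired with it, and move the run to that vertex. This gives a curve $\hat c$ with $\|\bar\tau-\hat c\|_p\le f_{\bar\tau}(C)$. The chosen indices are non-decreasing, so at most $k4^\ell$ curves $\hat c$ arise for this type.

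Now run a constant-factor approximation for metric $k4^\ell$-median~\cite{Arya}, under $\|\cdot\|_p$, on the curves $\bar\tau$ of each type. If a type has fewer curves than that, make each a center. Let $r_\tau$ be the distance of $\bar\tau$ to its cluster center. By the previous paragraph and~\eqref{eq:bar}, $\sum_\tau r_\tau=O(\ell)\cost(T,C)$ for every solution $C$. For $\tau$ in cluster $V$ let $u_\tau=\ell(e_\tau+r_\tau+|V|^{-1}\sum_{\sigma\in V}r_\sigma)$. Applying~\eqref{eq:lip} to $\bar\tau$ and $\bar\sigma$, averaging over $\sigma\in V$ and using~\eqref{eq:bar} yields
\[f_\tau(C)\le u_\tau+6\ell\cost(T,C)/|V|.\]
As $u:=\sum_\tau u_\tau=O(\ell^2)\cost(T,C)$, we can take $s_\tau=O(\ell^2)u_\tau/u+6\ell/|V|$. The total is at most $O(\ell^2)+6\ell k4^\ell(\log_2m+3)^\ell$.
\end{proof}

We turn sensitivity bounds into coresets by chaining, a technique used for clustering coresets in~\cite{CLSS}.

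\begin{theorem}\label{thm:sampling}
Given sensitivity bounds of total $\Sens$, draw
\[N=\Theta\big(\eps^{-2}k\ell\,\Sens\log^4(\Sens km/\eps)\big)\]
curves independently, with a sufficiently large implied constant. Each draw picks $\tau$ with probability $s_\tau/\Sens$ and gives it weight $\Sens/(Ns_\tau)$. The sample is an $\eps$-coreset with probability at least $9/10$.
\end{theorem}
\begin{proof}
Solutions of cost zero are evaluated exactly. For the others let $g^C_i=f_{\tau_i}(C)/(s_{\tau_i}\cost(T,C))\in[0,1]$, where $\tau_i$ is the $i$th draw. The sum $\sum_ig_i^C$ has mean $\mu=N/\Sens\ge1$, and the sample is an $\eps$-coreset if $Z:=\sup_C|\sum_ig^C_i-\mu|\le\eps\mu$.

We use two standard facts about a vector $\xi$ of independent uniform signs~\cite{BLM}. The first is symmetrization, $\E Z\le2\E\sup_C|\langle\xi,g^C\rangle|$. The second is that $\E\max_{w\in\mathcal W}|\langle\xi,w\rangle|\le\sqrt{2\ln(2|\mathcal W|)}\max_{w\in\mathcal W}\|w\|_2$ for finite $\mathcal W$.

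Condition on the sample and let $J=\lceil\log_2N\rceil$. For $g=g^C$ put $v^0=0$, and let $v^j\in\mathcal N_{2^{-j}}$, for $j\in[J]$, be given by \Cref{lem:net}. Then $\|g-v^J\|_1\le4$. Since $\|g\|_2^2\le\|g\|_1\le\mu+Z$, we also have $\|g-v^j\|_2\le4\cdot2^{-j}\sqrt{\mu+Z}$ for $0\le j\le J$. As $C$ varies, $v^j-v^{j-1}$ therefore ranges over $\exp(O(k\ell4^j\log^2(Nm)))$ vectors of norm at most $12\cdot2^{-j}\sqrt{\mu+Z}$.

Summing the second fact over $j$ and applying Jensen's inequality gives
\[\E Z\le D\sqrt{\mu+\E Z}\qquad\text{with}\qquad D=O\big(\sqrt{k\ell}\log^2(Nm)\big).\]
Hence $\E Z\le D^2+D\sqrt\mu$. Our choice of $N$ ensures $\mu\ge(20D/\eps)^2$, so $\E Z\le\eps\mu/10$. Markov's inequality completes the proof.
\end{proof}

\section{An optimal $O(m^{1/p})$-approximation for $(k,\ell)$-median}

\subsection{Linear time algorithm}

We follow the scheme of Driemel, Krivo\v sija and Sohler~\cite{DKS} for the Fr\'echet distance: simplify the curves, then cluster the simplifications with a metric algorithm. The familiar greedy simplification suffices.

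\begin{lemma}\label{lem:simplify}
Let $\tau\in\X m$ and $r^*=\inf_{c\in\X\ell}\dF(\tau,c)$. In $O(md\log(m/\eps))$ time one can compute $\tau^*\in\X\ell$ and a number $e_\tau$ with $\dF(\tau,\tau^*)\le e_\tau\le2(1+\eps)r^*$.
\end{lemma}
\begin{proof}
We may assume $|\tau|>\ell$. Given $r\ge0$, keep the first vertex, and then keep each vertex that is farther than $r$ from the last one kept. The result is within $\dF$-distance $r$ of $\tau$. Say that $r$ \emph{fails} if more than $\ell$ vertices are kept. In that case any traversal with any $c\in\X\ell$ pairs two consecutive kept vertices with the same vertex of $c$, so $r\le2r^*$.

Let $e$ be the $\ell$th largest edge length of $\tau$. In any traversal with $c\in\X\ell$, the endpoints of one of the $\ell$ longest edges share a partner, so $e\le2r^*$. Cutting $\tau$ at its $\ell-1$ longest edges shows $r^*\le me$. If $r=e$ does not fail, which includes the case $e=0$, we use it. Otherwise, no $r\ge3me$ fails. Binary search on the values $e(1+\eps)^j$ then finds one that does not fail while its predecessor does, and we use that value.
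\end{proof}

\begin{lemma}\label{lem:cluster}
Let $C$ be an $\alpha$-approximate $k$-median solution under $\dF$ for the multiset $T^*=\{\tau^*\mid\tau\in T\}$, where centers are chosen from $T^*$. Let $r_\tau=e_\tau+\dF(\tau^*,C)$. Then $\sum_\tau r_\tau\le(1+\eps)(2+6\alpha)\optF$, and $C$ is a $(1+\eps)(2+6\alpha)\kappa$-approximation for $(k,\ell)$-median under $\dtw$. The same holds for weighted inputs.
\end{lemma}
\begin{proof}
Let $\beta=2(1+\eps)$, so that $\sum_\tau e_\tau\le\beta\,\optF$. By the triangle inequality, the optimum for $T^*$ with centers in $\X\ell$ is at most $(1+\beta)\optF$. Moving each center to its nearest element of $T^*$ at most doubles the cost. Thus $\sum_\tau r_\tau\le(\beta+2\alpha(1+\beta))\optF$, which gives the first claim. By \Cref{obs:sandwich}, $\cost(T,C)\le\kappa\sum_\tau r_\tau$, while $\optF\le\cost(T,C')$ for every solution $C'$. Weights do not affect the argument.
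\end{proof}

\begin{theorem}\label{thm:approx}
With constant probability, a $64(m+\ell)^{1/p}$-approximation for $(k,\ell)$-median under $\dtw$ can be computed in time $O\big(nmd\log m+\ell^2d(nk+k^7\log^5n)\big)$.
\end{theorem}
\begin{proof}
Chen~\cite{Chen} computes a $10.1$-approximation for metric $k$-median with constant probability in $O(nk+k^7\log^5n)$ steps. A distance in $T^*$ can be evaluated in $O(\ell^2d)$ time. Apply \Cref{lem:simplify,lem:cluster} with $\eps=1/100$.
\end{proof}

\subsection{Hardness of approximation}

Both of our reductions use long runs. Missing a run of length $M$ costs a center about $M^{1/p}$, whereas a superfluous center vertex costs only a constant.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\zeta>0$ such that the following holds for all fixed $p\ge1$, $\ell\ge3$ and $m\ge2\ell$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm approximates $(k,\ell)$-median on $\X m$ under $\dtw$ within $\zeta m^{1/p}$, where $k$ and $d$ are part of the input.
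\end{theorem}
\begin{proof}
Finding the maximum number $\nu$ of edge-disjoint triangles is APX-hard in graphs of maximum degree $5$~\cite{CR}. Given such a graph, delete all vertices that lie in no triangle. Every remaining vertex is on or adjacent to a triangle of an optimal packing, so at most $18\nu$ remain. Add a new vertex and join it to each old vertex by a new path of length two. This creates no triangle, and the resulting graph $(V,E)$ has $|E|\le81\nu$.

Order $V$ and identify its elements with distinct standard basis vectors of $\RR^{|V|+1}$. Let $o$ be the remaining basis vector, let $\pi=(mo,2mo,\dots,(\ell-3)mo)$, and let $M=\lceil m/4\rceil$. For each edge $\{u,v\}$ with $u<v$ we create the curve $u^Mv^M\pi$, which has complexity at most $m$. We try all $k\le|E|$ and analyze $k=\nu+\lceil(|E|-3\nu)/2\rceil$.

Removing the edges of an optimal packing leaves a connected graph. The edges of a connected graph can be partitioned into paths of length two and at most one single edge~\cite{Kotzig}. So there are $k$ sets of at most three vertices such that every edge lies in one of them. Sort each set and append $\pi$ to obtain a center. By \Cref{lem:exp}(b), these centers have cost at most $\sqrt2|E|$.

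Now let $C$ be a $\zeta m^{1/p}$-approximation, and call an edge \emph{cheap} if its curve costs less than $M^{1/p}/2$. At most $2\sqrt2\,\zeta(m/M)^{1/p}|E|\le12\zeta|E|$ edges are not cheap. For $c\in C$, let $V_c$ be the set of elements of $V$ at distance less than $1/2$ from some vertex of $c$. If $c$ serves a cheap edge, then $V_c$ contains both endpoints. Moreover, $c$ then has a vertex at distance less than $m/2$ from each point of $\pi$. All these open balls are disjoint, so $|V_c|\le3$.

Assign each edge that lies in some $V_c$ with $|V_c|\le3$ to one such center. The centers that receive three edges yield edge-disjoint triangles. Since $2k\le|E|-\nu+1$, their number is at least
\[(1-12\zeta)|E|-2k\ge(1-972\zeta)\nu-1.\]
Instances with bounded $\nu$ have bounded size and can be solved exactly. For small enough $\zeta$, APX-hardness therefore implies $\mathrm P=\mathrm{NP}$.
\end{proof}

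For a single center we use the classical connection between vertex covers and common supersequences~\cite{Maier}.

\begin{theorem}\label{thm:hardone}
Fix $p\ge1$ and $0<\delta<1/p$. When $\ell$ and $m$ are part of the input, it is NP-hard to approximate $(1,\ell)$-median under $\dtw$ within $m^{1/p-\delta}$, even for $d=1$.
\end{theorem}
\begin{proof}
Take a graph on $[N]\subset\RR$ without isolated vertices and a budget $t\le N$. Let $\ell=N+t$, $M=\lceil(17N^4)^{1/\delta}\rceil$ and $m=2M$. For each edge $\{u,v\}$ create the curves $u^Mv^M$ and $v^Mu^M$.

Given a vertex cover of size $t$, list the cover, then the other vertices, then the cover again. This center contains both orientations of every edge as subsequences. By \Cref{lem:exp}(c), its cost is at most $4N^4$.

Conversely, take a center of cost less than $M^{1/p}/2$. Round each of its vertices at distance less than $1/2$ from $[N]$, and delete the others. The resulting word contains both orientations of every edge. So every letter occurs, and the letters that occur more than once form a vertex cover of size at most $t$. The gap between the two cases is $M^{1/p}/(8N^4)>m^{1/p-\delta}$.
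\end{proof}

\section{Coreset construction and application}

\begin{theorem}\label{thm:coreset}
Every finite $T\subset\X m$ has an $\eps$-coreset for $(k,\ell)$-median under $\dtw$ that consists of
\[N=O\big(\eps^{-2}k^2\ell\,m^{1/p}\Lambda^4\big)\]
input curves. It can be computed with constant probability in the time of \Cref{thm:approx} plus $O(N\log n)$. With polynomial running time, the factor $m^{1/p}$ can be replaced by $\min\{m^{1/p},O(\log m)^\ell\}$.
\end{theorem}
\begin{proof}
The algorithm of \Cref{thm:approx} supplies clusters and numbers $r_\tau$ as required by \Cref{lem:sensF}, with $\alpha=64$. This gives $\Sens=O(km^{1/p})$. For the last claim, use the bounds of \Cref{lem:sensshort} if their total is smaller. In both cases $\log\Sens=O(\Lambda)$, and \Cref{thm:sampling} applies.
\end{proof}

As in~\cite{CKPR}, the coreset lets us afford a more accurate metric algorithm. Apply \Cref{lem:cluster} to the coreset with the $(5+\eps)$-approximate local search of~\cite{Arya}, and rescale $\eps$.

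\begin{corollary}
With constant probability, a $(32+\eps)(m+\ell)^{1/p}$-approximation can be computed in time $O(nd(m\log m+k\ell^2))+\mathrm{poly}(k,m,d,1/\eps,\log n)$.
\end{corollary}

\section{Lower bound on the size of coresets}

Our hard instances consist of expansions of about $k/2$ translates of one base curve on the line. A solution spends half of its centers on serving all translates but one at cost zero. It uses the other half to probe the remaining translate, which accounts for the factor $k^2$. Each input curve has one of about $m^{1/p}$ \emph{addresses}, and the probing centers make the curves with one address dominate the cost. Each probing center asks about $\ell$ independent questions, and each question concerns about $\eps^{-2}$ curves.

The difficulty is that the centers must stay very close to all curves with other addresses. The questions can therefore not be stored in the positions of vertices, and we store them in run lengths. These are irrelevant to the natural traversal and take effect only when a matching address forces a shifted traversal. Finally, each input curve carries about $\ell$ bits that solutions can read. This lets a counting argument handle coresets made of arbitrary curves.

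Let $\eps\le1/300$ and $g=\lceil\zeta_0\Lambda^2\rceil$ for a sufficiently large absolute constant $\zeta_0$. Assume that $2g^{14p}\le\ell\le m$. Let $q=2^s$ be the largest power of two with $q\le(192\eps)^{-2}$, and set
\begin{align*}
K&=\lceil k/2\rceil,& L&=\lfloor\ell/(2g^{14p})\rfloor,& M&=\lfloor m/(2g)\rfloor,& A&=\lfloor M^{1/p}/g^5\rfloor,\\
H&=4gL^{1/p},& \rho&=g^5H/M^{1/p},& V&=\lceil(g^9H)^p\rceil,& W&=\lceil(2g^9)^p\rceil.
\end{align*}
Then $s,L\ge1$ and $M\ge g^{12p}$, so $A\ge g^7$ and $g\rho\le H$.

\subsection{Evaluating formulas by traversals}

We first express Boolean formulas as subsequence tests, an idea due to Lifshits and Lohrey~\cite{LL}. A \emph{formula} is a binary tree with at least one gate, whose gates are AND and OR and whose leaves are literals.

\begin{lemma}\label{lem:formula}
Let $F(\xi,\eta)$ be a formula with at most $g$ nodes. There are non-empty words $X(\xi)$ and $Y(\eta)$ over $[g]$, with $X(\xi)$ strictly increasing and $|Y(\eta)|\le g^2$, such that $X(\xi)\preceq Y(\eta)$ if and only if $F(\xi,\eta)=1$.
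\end{lemma}
\begin{proof}
Number the nodes in in-order. We construct words for each node $v$, using only letters from its subtree. For a literal of $\xi$, let $Y$ be empty, and let $X$ be empty if the literal is true and $(v)$ otherwise. For a literal of $\eta$, let $X=(v)$, and let $Y$ be $(v)$ if the literal is true and empty otherwise.

For a gate whose children have words $X',Y'$ and $X'',Y''$, let $X=X'vX''$. For AND, let $Y=Y'vY''$. For OR, let $Y=Y'vIvY''$, where $I$ lists the proper descendants of $v$ in increasing order. Then $X$ embeds using the first $v$ exactly when $X'\preceq Y'$, and using the second $v$ exactly when $X''\preceq Y''$. By induction, $|Y|$ is at most the square of the size of the subtree.
\end{proof}

We apply the lemma to two functions, with arguments written in binary:
\begin{align*}
F_1(a,b)&=[a\ne b]&&\text{for }a,b\in[A],\\
F_2\big((t,x),(t',y,\beta)\big)&=[t=t'\text{ and }\langle x,y\rangle=\beta]&&\text{for }t,t'\in[K],\ x,y\in\mathbb F_2^s,\ \beta\in\mathbb F_2.
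\end{align*}
Parity has formulas of quadratic size, so both functions have formulas with $O(\Lambda^2)\le g$ nodes. We call the resulting words $X_1,Y_1$ and $X_2,Y_2$.

Next we encode a subsequence test in run lengths alone. Let $Z=(1,2,\dots,g)^{g^2}$, which contains every word over $[g]$ of length at most $g^2$ as a subsequence. With products taken over the letters of $Z$ in order, define the curves
\[P=(0)\prod_{v\in Z}(H,\,2v-1,\,2v)\cdot(H,0),\qquad Q=\prod_{v\in Z}(2v-1,\,H,\,2v)\cdot(0,H,0).\]
Both have complexity $G=3g^3+3$. Their vertices of value $H$, the \emph{spikes}, occupy the same positions $2,5,8,\dots$.

For a strictly increasing word $X$ over $[g]$, let $P[X]$ be the following expansion of $P$: for each letter $v$ of $X$, the vertices $2v-1$ and $2v$ in the first period of $Z$ get $V$ copies each. For a word $Y$ of length at most $g^2$, fix an occurrence of $Y$ in $Z$. Let $Q[Y]$ be the expansion of $Q$ in which the spike of every letter of $Z$ outside this occurrence gets $W$ copies. Finally, write $\langle\sigma\rangle=(-H)\,\sigma\,(2H)$, and call the two added vertices \emph{brackets}.

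\begin{lemma}\label{lem:cell}
For such words $X$ and $Y$ the following hold.
\begin{enumerate}[(a)]
\item $\dtw(P,Q[Y])\le2gG$.
\item If $X\preceq Y$, then $\dtw(P[X],Q[Y])\le2GH$.
\item If $\dtw(\langle P[X]\rangle,\langle Q[Y]\rangle)<g^9H$, then $X\preceq Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \Cref{lem:exp}(b) for the diagonal traversal of $P$ and $Q$.

For (b), embed $X$ into the fixed occurrence of $Y$. For each letter $v$ of $X$, pair the repeated vertices $2v-1$ and $2v$ of $P$ with their counterparts in the triple of $Q$ to which $v$ is mapped. No repeated spike of $Q$ lies in one of these triples. If such a spike is followed by one of them, let $v$ be the letter of the first, and pair the spike with the spike of $P$ just before the repeated vertex $2v-1$. Pair the remaining repeated spikes with the last spike of $P$. These pairs form a chain, so \Cref{lem:exp}(c) applies.

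For (c), take a traversal of cost less than $g^9H\le V^{1/p}$ and a letter $v$ of $X$. One of the $V$ copies of $2v-1$ is paired with a vertex at distance less than $1$. That vertex must be the first vertex of a triple $(2v-1,H,2v)$ of $Q$. Likewise, a copy of $2v$ is paired with an equal vertex, which comes after the spike of this triple. All copies of this spike are therefore paired with copies of $2v-1$ or $2v$, at distance at least $H/2$. Since $W^{1/p}H/2\ge g^9H$, the spike is not repeated, so the triple belongs to the occurrence of $Y$. By monotonicity, the triples found for the letters of $X$ appear in the right order.
\end{proof}

\subsection{Input curves and centers}

Let $R=2L+4$ and $U=(\rho,2\rho,\dots,g\rho)$. The \emph{base curve}
\[B=\langle U\rangle\langle U\rangle\langle U\rangle\,\big(\langle P\rangle\langle Q\rangle\big)^L\langle P\rangle\]
consists of $R$ bracketed \emph{cells}. For $j\in[L]$, cells $2j+2$ and $2j+4$ have content $P$, and cell $2j+3$ has content $Q$. All contents lie in $[0,H]$. Consecutive vertices of $B$ are distinct, and $|B|\le R(G+2)\le24Lg^3$.

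For $a\in[A]$, $j\in[L]$, a first argument $\xi$ of $F_2$ and $u\in\{0,1\}^L$, the \emph{input curve} $\tau(a,j,\xi,u)$ is the following expansion of $B$.
\begin{itemize}
\item Every bracket outside the \emph{last} cell gets $W$ copies.
\item In cell $2$, the vertices $v\rho$ with $v$ in $X_1(a)$ get $M$ copies. Call this content $U_a$.
\item Cell $2j+2$ has content $P[X_2(\xi)]$.
\item For each $i\in[L]$, cell $2i+3$ has content $Q[(1)]$ if $u_i=1$, and $Q[()]$ otherwise.
\end{itemize}
For $b\in[A]$, $i\in[L]$ and second arguments $\eta_1,\dots,\eta_L$ of $F_2$, the \emph{center} $c(b,i,\eta_1,\dots,\eta_L)$ arises from $B$ as follows.
\begin{itemize}
\item Every bracket outside the \emph{first} cell gets $W$ copies.
\item The content of cell $2$ is replaced by $\rho Y_1(b)$, the word $Y_1(b)$ scaled by $\rho$.
\item For each $j\in[L]$, cell $2j+3$ has content $Q[Y_2(\eta_j)]$.
\item Cell $2i+4$ has content $P[(1)]$.
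\end{itemize}
A center has complexity at most $24Lg^3W+2gV\le Lg^{14p}\le\ell/2$. An input curve has complexity at most $\ell/2+gM\le m$.

The two cells with single brackets allow the curves to slide against each other by exactly one cell. Sliding is also how disjunctions are realized in the fine-grained lower bounds for DTW~\cite{ABV,BK}.

\begin{lemma}\label{lem:gadget}
There are numbers $\theta_b\in[g^5H,g^9H)$, for $b\in[A]$, such that $\tau=\tau(a,j,\xi,u)$ and $c=c(b,i,\eta_1,\dots,\eta_L)$ always satisfy the following.
\begin{enumerate}[(a)]
\item If $a\ne b$, then $\dtw(\tau,c)\le\theta_b/(gA)$.
\item If $a=b$, $u_i=1$ and $F_2(\xi,\eta_j)=1$, then $\dtw(\tau,c)\le\theta_b/g$.
\item In all other cases, $\dtw(\tau,c)=\theta_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta(a,b)=\dtw(\langle U_a\rangle,\langle\rho Y_1(b)\rangle)$ and $\theta_b=\theta(b,b)$. If we match each cell of $\tau$ with the same cell of $c$, then only cell $2$ has positive cost, and the additional copies of its brackets are free. So $\dtw(\tau,c)\le\theta(a,b)$.

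Since $X_1(b)\not\preceq Y_1(b)$, every traversal for $\theta_b$ leaves some run of length $M$ without an equal partner. Hence $\theta_b\ge\rho M^{1/p}=g^5H$. Matching content with content arbitrarily shows $\theta_b\le(gM+g^2)^{1/p}g\rho\le2g^8H<g^9H$. For $a\ne b$ we have $X_1(a)\preceq Y_1(b)$, and \Cref{lem:exp}(c), applied to the contents, gives $\theta(a,b)\le(g+g^2)g\rho\le g^4H/A$. This proves (a).

For (b), pair the first cell of $c$ with the first vertex of $\tau$, and the last cell of $\tau$ with the last vertex of $c$. Neither cell has a repeated vertex, so each costs at most $3(G+2)H$. For $r<R$, match cell $r$ of $\tau$ with cell $r+1$ of $c$, brackets with brackets. This is free for $r=2$. For $r\in\{1,3\}$ the contents have no repeated vertex and cost at most $2GH$. The same bound holds for $r\in\{2j+2,2i+3\}$ by \Cref{lem:cell}(b). The other values of $r$ are covered by \Cref{lem:cell}(a), and together they cost at most $(2L)^{1/p}\cdot2gG\le GH$. The total is at most $(15G+12)H\le g^4H\le\theta_b/g$.

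For (c), let $a=b$ and take an optimal traversal. Its cost is at most $\theta_b<g^9H$. Number the brackets of each curve from $1$ to $2R$, counting each run once. Call $(w,w')$ an \emph{anchor} if $w\equiv w'\pmod 2$ and a copy of bracket $w$ of $\tau$ is paired with a copy of bracket $w'$ of $c$. A bracket is at distance at least $H$ from every vertex of another value, and $W^{1/p}H>g^9H$. So every repeated bracket belongs to an anchor.

Choose anchors $(w,\varphi(w))$ for $w\le2R-2$. By monotonicity and parity, $\varphi$ is strictly increasing. Thus $\varphi(w)-w$ is non-decreasing and takes values in $\{0,2\}$. Suppose that $\varphi(w)=w$ and $\varphi(w+1)=w+3$ for some $w\ge2$. Brackets $w+1$ and $w+2$ of $c$ are repeated, and they can only be anchored to brackets $w$ or $w+1$ of $\tau$. Parity forces the anchors $(w+1,w+1)$ and $(w,w+2)$, which contradicts monotonicity. Hence there is one shift $h\in\{0,1\}$ such that, for all $2\le r\le R-1$, both brackets of cell $r$ of $\tau$ are anchored to those of cell $r+h$ of $c$.

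By \Cref{lem:exp}(a), the part of the traversal between these two anchors costs at least the distance of the two contents enclosed in single brackets. If $h=1$, then \Cref{lem:cell}(c) for $r=2j+2$ and $r=2i+3$ gives $F_2(\xi,\eta_j)=1$ and $u_i=1$, which is case (b). So $h=0$, and $r=2$ shows that the cost is at least $\theta_b$.
\end{proof}

\subsection{Counting coresets}

Let $\mathcal I=[K]\times[A]\times[K]\times[L]\times\mathbb F_2^s$ and $n=|\mathcal I|=K^2ALq$. By \emph{translate $\omega$} of a curve we mean its translate by $\omega g^{10}H$. For a matrix $z\in\{0,1\}^{\mathcal I\times[L]}$ with rows $z_e$, the instance $T_z$ contains, for each $e=(\omega,a,t,j,x)\in\mathcal I$, translate $\omega$ of $\tau(a,j,(t,x),z_e)$. These $n$ curves are distinct: different first arguments of $F_1$ or $F_2$ define different functions of the second argument, so $X_1$ and $X_2$ are injective.

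A \emph{query} $C$ is specified by $\omega\in[K]$, $b\in[A]$, $i\in[L]$, and pairs $(y_{t,j},\beta_{t,j})\in\mathbb F_2^s\times\mathbb F_2$ for $t\in[K]$ and $j\in[L]$. It consists of the following at most $2K-1\le k$ curves:
\begin{itemize}
\item translate $\omega'$ of $B$, for each $\omega'\in[K]\setminus\{\omega\}$;
\item translate $\omega$ of $c(b,i,\eta_{t,1},\dots,\eta_{t,L})$ with $\eta_{t,j}=(t,y_{t,j},\beta_{t,j})$, for each $t\in[K]$.
\end{itemize}
Let $\Phi_z(C)=\cost(T_z,C)/\theta_b$, and regard $\Phi_z$ as a vector indexed by the queries. Put $\Xi=2KLq$. The next lemma uses the Fourier argument behind the reconstruction attack of Dwork and Yekhanin~\cite{DY}.

\begin{lemma}\label{lem:packing}
Every $z$ satisfies $\|\Phi_z\|_\infty\le\Xi$. There is a set $\mathcal Z$ of at least $\frac12\exp(nL/8)$ matrices such that $\|\Phi_z-\Phi_{z'}\|_\infty\ge3\eps\Xi$ for all distinct $z,z'\in\mathcal Z$.
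\end{lemma}
\begin{proof}
Fix a query, and call the $KLq$ indices of the form $(\omega,b,t,j,x)$ \emph{active}. Curves in translates other than $\omega$ cost zero, and different translates are more than $g^9H$ apart. By \Cref{lem:gadget},
\begin{equation}\label{eq:phi}
\Phi_z(C)=KLq-\sum_{t,j}\ \sum_{x:\langle x,y_{t,j}\rangle=\beta_{t,j}}z_{(\omega,b,t,j,x),i}+\sum_{e\in\mathcal I}\lambda_e(C,z_e).
\end{equation}
Here the error term $\lambda_e$ lies in $[0,1/g]$ if $e$ is active, lies in $[0,1/(gA)]$ for the fewer than $AKLq$ other indices in translate $\omega$, and is zero otherwise. This proves the first claim.

For uniformly random $z$ the terms $\lambda_e$ are independent, and their squared ranges sum to at most $2KLq/g^2$. By Hoeffding's inequality, their sum deviates from its mean by more than $KL\sqrt q/64$ with probability at most $2\exp(-KLg^2/4096)$. There are $KAL(2q)^{KL}=\exp(O(KL\Lambda))$ queries. So for at least half of all $z$ no query has such a deviation. From these matrices choose $\mathcal Z$ greedily with pairwise Hamming distance at least $nL/4$. By Hoeffding's inequality again, each choice excludes at most an $\exp(-nL/8)$ fraction of all matrices. This gives the bound on $|\mathcal Z|$.

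Let $z,z'\in\mathcal Z$ be distinct. By averaging, there are $\omega$, $b$ and $i$ for which the functions
\[D_{t,j}(x)=z_{(\omega,b,t,j,x),i}-z'_{(\omega,b,t,j,x),i}\]
have support sizes $n_{t,j}$ summing to at least $KLq/4$. By Parseval's identity, some $y_{t,j}$ satisfies
\[\Big|\sum_xD_{t,j}(x)(-1)^{\langle x,y_{t,j}\rangle}\Big|\ge\sqrt{n_{t,j}}\ge n_{t,j}/\sqrt q.\]
So for some $\beta_{t,j}$, the sum of $D_{t,j}$ over $\{x\mid\langle x,y_{t,j}\rangle=\beta_{t,j}\}$ has absolute value at least $n_{t,j}/(2\sqrt q)$. Split these sums by sign and keep the class with the larger absolute total. For all other $(t,j)$ reset $(y_{t,j},\beta_{t,j})=(0,1)$, which makes the sum empty.

For the resulting query, the middle terms of~\eqref{eq:phi} for $z$ and $z'$ differ by at least $KL\sqrt q/16$, and the last terms differ by at most $KL\sqrt q/32$. Finally, $KL\sqrt q/32\ge3\eps\Xi$ by the choice of $q$.
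\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\zeta_1$ with the following property. Let $k,d,p\ge1$, $\eps\le1/300$ and $\Lambda^{\zeta_1p}\le\ell\le m$. Then there is a finite set of curves in $\X m$ for which every $\eps$-coreset for $(k,\ell)$-median under $\dtw$ has size at least
\[\frac{k^2\,\ell\,m^{1/p}}{\eps^2\,\Lambda^{\zeta_1p}}.\]
\end{theorem}
\begin{proof}
As $\Lambda>9$, we have $g=\Lambda^{O(1)}$, so $\ell\ge2g^{14p}$ if $\zeta_1$ is large enough. Place the construction on a line in $\RR^d$. Suppose that each $T_z$ with $z\in\mathcal Z$ has an $\eps$-coreset $S_z$ of size at most $N$.

The $K$ translates of $B$ serve $T_z$ at cost zero, so they also serve $S_z$ at cost zero. Since consecutive vertices of $B$ are distinct, every curve of $S_z$ is an expansion of one of these translates. There are thus at most $(Km^{|B|})^N$ possibilities for the set of curves in $S_z$.

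Define $\Psi_z$ like $\Phi_z$, using the weighted cost of $S_z$. Then $\|\Psi_z-\Phi_z\|_\infty\le\eps\Xi$. By \Cref{lem:packing}, the vectors $\Psi_z$ have norm at most $2\Xi$ and pairwise distance at least $\eps\Xi$. Those that belong to one fixed set of curves are linear in the weights, so they lie in a subspace of dimension at most $N$. Comparing volumes in this subspace shows that there are at most $(5/\eps)^N$ of them. Hence
\[\tfrac12\exp(nL/8)\le\big(5Km^{24Lg^3}/\eps\big)^N,\]
and so
\[N=\Omega\Big(\frac{K^2ALq}{g^3\Lambda}\Big)=\Omega\Big(\frac{k^2\ell\,m^{1/p}}{\eps^2g^{14p+10}}\Big).\qedhere\]
\end{proof}

\section{Conclusion}

For $3\le\ell\le m/2$, the best polynomial time approximation ratio for $(k,\ell)$-median under $p$-DTW is $\Theta(m^{1/p})$, unless $\mathrm P=\mathrm{NP}$. For fixed $p$ and at least polylogarithmic $\ell$, the optimal coreset size is $\widetilde\Theta(\eps^{-2}k^2\ell m^{1/p})$. In the worst case, one comparison with the discrete Fr\'echet distance thus loses no more than is necessary.

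Our lower bounds leave two regimes open. For constant $\ell$, the coreset size is polylogarithmic in $m$, and we do not know whether it must depend on $m$ at all. Our hardness proofs also rely on the bound on the complexity of the centers, so they do not settle the approximability of the unrestricted DTW median asked about in~\cite{BDS}.

\end{document}
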